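\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Fo}{{F_{\bullet}}}
\newcommand{\Eo}{{E_{\bullet}}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cInd}{\mathrm{cInd}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\brho}{\tilde{\boldsymbol{\rho}}}
\newcommand{\bkappa}{\tilde{\boldsymbol{\kappa}}}
\newcommand{\blambda}{\tilde{\boldsymbol{\lambda}}}
\newcommand{\bJ}{\tilde{\mathbf{J}}}
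\newcommand{\tP}{\tilde{\mathfrak{P}}}
\newcommand{\tA}{\tilde{\mathfrak{A}}}
\newcommand{\fW}{\mathfrak{W}}

\title{Base change for strongly ramified supercuspidal representations:\\
a proof by multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blondel and Tam determined the base change of the strongly ramified supercuspidal representations of a $p$-adic unitary group, for $p$ odd and a tame field datum. Their formula involves the sign of a quadratic Gauss sum, and their proof computes the Hecke algebra of a cover in a unitary group in three times as many variables. We give a short proof which uses no covers, Hecke algebras or reducibility points. We average the character identity that defines base change over a single pro-$p$ group. This expresses values of the level zero character as signed multiplicities, and three such values determine the base change. We also evaluate the Gauss sum, and find that the condition in which it occurs is the compatibility of central characters.
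\end{abstract}

\tableofcontents

\section{Introduction}

The local Langlands correspondence for a $p$-adic unitary group \cite{Moeglin,Mok,KMSW,MR} is built from the correspondence for general linear groups \cite{HT,Henniart}. The two are linked by \emph{base change}, which attaches to an L-packet of the unitary group a representation of a general linear group, and which is characterized by an identity of characters. Supercuspidal representations of both groups can be constructed from types \cite{BK,Stevens08} when $p$ is odd, and one would like to read base change on these types.

For groups in two or three variables, this question was studied by Adler and Lansky \cite{AL1,AL2} and by Blasco \cite{Blasco1,Blasco2}. For unramified unitary groups, Tam treated very cuspidal representations \cite{Tam1} and Oi treated simple supercuspidal ones \cite{Oi1}. Blondel and Tam \cite{BT} answered it for a family of representations of ramified unitary groups of any rank and of unbounded depth. The purpose of this paper is to give a simpler proof of their theorem.

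Let $F/\Fo$ be a quadratic extension of $p$-adic fields, with $p$ odd. As in \cite[Th.~3.9]{BT}, the characteristic is $0$. Let $G$ be the unitary group, quasi-split or not, of an $n$-dimensional space $V$ over $F$. It is the fixed group of an involution $\sigma$ of $\tilde G=\GL_F(V)$. Take a skew simple stratum $\mathbf s$ with field datum $E$, and let $\Eo$ be the subfield of self-adjoint elements of $E$. We assume that $\mathbf s$ is \emph{strongly ramified}, meaning that
\[
[E:F]=n\qquad\text{and}\qquad E/\Eo\text{ is ramified},
\]
and that $E/F$ is tamely ramified.

A simple character $\theta$ for $G$ and a character $\rho$ of $\{\pm1\}$ then give a supercuspidal representation $\pi(\theta,\rho)$ of $G$. Likewise, a self-dual simple character $\tilde\theta$ for $\tilde G$ and a self-dual level zero character $\brho$ of $E^\times$ give a supercuspidal representation $\tilde\pi(\tilde\theta,\brho)$ of $\tilde G$. Both constructions use the $p$-primary beta-extension and are recalled in Section~\ref{sec types}.

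\begin{thm}[{Blondel--Tam \cite[Th.~1.1 and 3.9]{BT}}]\label{main}
In this setting, assume that $\tilde\theta$ restricts to $\theta^2$, and that
\begin{equation}\label{BT conditions}
\brho|_{\bmu_E}=\left(\frac{\cdot}{\bmu_E}\right)^{f(E/F)-1}
\qquad\text{and}\qquad
\brho(\varpi_E)=\rho(-1)\,\epsilon_z^P(\varpi_E,\mathbf s).
\end{equation}
Here
\begin{itemize}
\item $\left(\frac{\cdot}{\bmu_E}\right)$ is the character of order two of the group $\bmu_E$ of prime-to-$p$ roots of unity in $E$;
\item $\varpi_E$ is a uniformizer of $E$, and $\epsilon_z^P(\varpi_E,\mathbf s)$ is the normalized Gauss sum \eqref{gauss sum}.
\end{itemize}
Then the L-packet of $\pi(\theta,\rho)$ is a singleton, and its base change is $\tilde\pi(\tilde\theta,\brho)$.
\end{thm}

We will see that \eqref{BT conditions} is equivalent to
\begin{equation}\label{new conditions}
\brho|_{\Eo^\times}=\delta_{E/\Eo}^{\,n-1}
\qquad\text{and}\qquad
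\brho(\varpi_F)=\rho(-1),
\end{equation}
where $\delta_{E/\Eo}$ is the norm residue character and $\varpi_F$ is a uniformizer of $F$ of trace zero over $\Fo$. In particular, the sign $\epsilon_z^P(\varpi_E,\mathbf s)$ depends on $\mathbf s$ only through the field $E$ and its involution. For $n=1$, the relations \eqref{new conditions} are the familiar ones for $\mathrm U_1$.

Our method is as follows. The character $\tilde\theta$ occurs exactly once in $\tilde\pi=\tilde\pi(\tilde\theta,\brho)$. If $t\in E^\times$ is self-adjoint or skew, then $t\sigma$ acts on the corresponding line by $\brho(t)$. So $\brho(t)$ is an average of the twisted character of $\tilde\pi$ over a pro-$p$ group. By Sylow's theorem, it suffices to average over the centralizer of $t\sigma$ in that group, which lies in a unitary group. There the norm map is the squaring map, up to sign, and the character identity turns the average into a multiplicity times a sign (Theorem~\ref{multiplicity formula}). Taking $t=1$ shows that the descent of $\tilde\pi$ contains $\theta$. Taking $t=\varpi_F$ gives its central character at $-1$. Taking $t\in\bmu_E$ tells which $\tilde\pi$ have a descent at all, because multiplicities are non-negative. This proves the theorem in the form \eqref{new conditions}, without using any formula for the values of $\tilde\theta$. The Gauss sum is needed only to return to the form \eqref{BT conditions}. It is easily evaluated, since its quadratic form becomes hyperbolic when $\varpi_E$ is replaced by $\varpi_F$.

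The proof in \cite{BT} takes place in a unitary group in $3n$ variables. It constructs a cover, computes the quadratic relations of two Hecke operators by expanding the simple characters along a defining sequence, and deduces the reducibility points of an induced representation. It concludes with a theorem of M{\oe}glin on these points, which is itself a consequence of the endoscopic character identities. We use the identities directly (Theorem~\ref{character identity}), and all the intermediate steps disappear. Our other inputs are the local integrability of characters and the basic properties of simple strata and simple characters. No result of \cite{BT} is used.

Several ingredients have antecedents. Character identities are the tool of \cite{AL1,AL2,Blasco1,Blasco2,Oi1}. The plan of starting from $\tilde\pi$, finding its parity from its twisted character, and then identifying its descent is that of Oi \cite{Oi1}, who carries it out by computing character values in terms of Kloosterman sums. Character identities were tested against compact open subgroups by Ganapathy and Varma \cite{GV} and by Oi \cite{Oi2} in order to compare depths. Our averaging lemma is the elementary mechanism behind Glauberman's correspondence \cite{Glauberman}, which was brought into the theory of types by Bushnell and Henniart \cite{BH} and by Stevens \cite{Stevens01}. Among later works, \cite{BHS,Tam2} apply the Hecke algebra method to simple cuspidal and epipelagic representations, and \cite{Oi3} proves twisted character identities for toral representations when $p$ is large. We know of no earlier proof of Theorem~\ref{main} other than the original one.

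Finally, it is pointed out in \cite{BT} that the inertial class of the base change contains two self-dual representations of the same parity, so that Asai L-functions cannot separate them. However, $e(E/F)$ is odd, so their central characters take opposite values at $\varpi_F$. This is why the choice between them requires no further work here.

\subsection{Notations}

For a $p$-adic field $K$ we write $\mathfrak o_K$, $\mathfrak p_K$, $\mathbf k_K$ and $v_K$ for its ring of integers, maximal ideal, residue field and normalized valuation. We put $U_K^1=1+\mathfrak p_K$, and identify the group $\bmu_K$ of prime-to-$p$ roots of unity with $\mathbf k_K^\times$. A character of $K^\times$ has level zero if it is trivial on $U^1_K$. If $K/K_\bullet$ is quadratic, $\delta_{K/K_\bullet}$ is the character of $K_\bullet^\times$ whose kernel is the group of norms. We fix an additive character $\psi$ of $F$ which is trivial on $\mathfrak p_F$ and non-trivial on $\mathfrak o_F$.

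Haar measures on compact groups have total mass $1$. Since $p$ is odd, squaring is bijective on every finite $p$-group. It is therefore a measure-preserving bijection of every pro-$p$ group, and a smooth character of such a group has a unique square root.

\section{Review of standard facts}

\subsection{Unitary groups and their twists}\label{sec groups}

Let $h$ be the non-degenerate Hermitian or skew-Hermitian form on $V$, and let $X\mapsto\bar X$ be the adjoint map on $\tilde A=\End_F(V)$. We put ${}^\alpha X=-\bar X$ and call $X$ \emph{skew} if $\bar X=-X$. The involution $\sigma$ is $g\mapsto \bar g^{-1}$, and \emph{self-dual} means $\sigma$-invariant. We write $\tr$ for the trace from $\tilde A$ to $F$.

We work in the group $\tilde G\rtimes\langle\sigma\rangle$. Let $t\in\tilde G$ satisfy $\bar t=\pm t$. Then
\[
(t\sigma)^2=t\bar t^{-1}=\pm1,
\]
so conjugation by $t\sigma$ is an involution $\sigma_t$ of $\tilde G$. Its fixed group $G_t$ is the unitary group of the form $h_t(v,w)=h(t^{-1}v,w)$. If $t$ is a scalar, then $\sigma_t=\sigma$ and $G_t=G$.

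The Kottwitz sign $e^K(G_t)$ is $1$ if $G_t$ is quasi-split and $-1$ otherwise. For odd $n$, every unitary group is quasi-split. For even $n$, there are two classes of forms of a given symmetry, distinguished by their determinants modulo norms, and exactly one of them has a quasi-split group. Therefore
\begin{equation}\label{kottwitz}
e^K(G_t)=\delta_{F/\Fo}(\det t)^{n-1}\,e^K(G)\qquad\text{if }\bar t=t.
\end{equation}

\subsection{Simple characters}\label{sec simple}

Let $\mathbf s=[\Lambda,r,0,\beta]$ be a skew simple stratum such that $E=F[\beta]$ is tamely ramified of degree $n$ over $F$. Let $\tA$ be the hereditary order of $\Lambda$ and $\tP=\mathfrak p_E\tA$ its radical. Both are stable under the adjoint map. All filtrations are indexed by the powers of $\tP$, so that $\tP^k\cap E=\mathfrak p_E^k$.

The stratum has a defining sequence of skew elements $\beta=\gamma_0,\gamma_1,\dots,\gamma_d$, and we put $\gamma_{d+1}=0$; see \cite[(2.4.2)]{BK} and \cite[(1.10)]{Stevens01}. In the tame case one takes the fields $E_j=F[\gamma_j]$ to form a tower $E=E_0\supseteq\dots\supseteq E_{d+1}=F$, as in Howe's factorization \cite{Howe}. The sign in Theorem~\ref{main} is defined in terms of such a sequence, and we fix one. Let $\tilde B_j$ be the centralizer of $E_j$ in $\tilde A$, and put
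\[
\tP_j^k=\tP^k\cap\tilde B_j,\qquad c_j=\gamma_j-\gamma_{j+1}\in E_j^\times,\qquad r_j=-v_E(c_j).
\]
For $0\le j\le d$, the critical exponent of $\gamma_j$ is $-r_j$, or $-\infty$ if $\gamma_j\in F$. By the definition of this exponent \cite[(1.4.5)]{BK},
\begin{equation}\label{critical}
X\in\tA\ \text{ and }\ [\gamma_j,X]\in\tP^{1-r_j}\quad\Longrightarrow\quad X\in\tP_j^0+\tP .
\end{equation}
The groups attached to $\mathbf s$ in \cite[\S3.1]{BK} are
\begin{equation}\label{groups}
\tilde H^1=1+\mathfrak p_E+\sum_{j=0}^d\tP_{j+1}^{\lfloor r_j/2\rfloor+1},\qquad
\tilde J^1=1+\mathfrak p_E+\sum_{j=0}^d\tP_{j+1}^{\lfloor (r_j+1)/2\rfloor}.
\end{equation}
They are open pro-$p$ subgroups of $\tilde G$, stable under $\sigma$ and normalized by $E^\times$. Put $\bJ=E^\times\tilde J^1$, $H^1=\tilde H^1\cap G$ and $J=\bJ\cap G$.

Let $\tilde\theta$ be a self-dual simple character of $\tilde H^1$, and let $\theta=(\tilde\theta|_{H^1})^{1/2}$ be the corresponding simple character of $H^1$. We need only the following two properties.
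\begin{enumerate}
\item[(S1)] The group $\bJ$ normalizes $\tilde\theta$, and every element of $\tilde G$ which intertwines $\tilde\theta$ lies in $\bJ$ \cite[(3.3.1), (3.3.2)]{BK}.
\item[(S2)] An irreducible representation of $\bJ$ containing $\tilde\theta$ induces compactly to an irreducible supercuspidal representation of $\tilde G$. The same holds for $J$, $\theta$ and $G$ \cite{BK,Stevens01,Stevens08}.
\end{enumerate}
We also allow the null stratum when $n=1$. In that case $\tilde H^1=\tilde J^1=U_F^1$, the character $\tilde\theta$ is trivial, and all sums over $j$ are empty.

\subsection{The character identity}\label{sec identity}

Let $\tilde\pi$ be a self-dual irreducible supercuspidal representation of $\tilde G$. Its Langlands parameter is irreducible and conjugate-self-dual. It thus has a parity $\sgn(\tilde\pi)$, equal to $1$ in the conjugate-orthogonal case and to $-1$ in the conjugate-symplectic case. Parities multiply under tensor products, and a character $\chi$ of $F^\times$ extending $\delta_{F/\Fo}$ has parity $-1$ \cite[\S3]{GGP}. For such a character,
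\begin{equation}\label{twist}
\sgn(\tilde\pi\otimes\chi\circ\det)=-\sgn(\tilde\pi).
\end{equation}
By base change we always mean the standard, or stable, one. The parameter of $\tilde\pi$ comes by base change from a unitary group exactly when $\sgn(\tilde\pi)=(-1)^{n-1}$ \cite[Th.~8.1]{GGP}.

Extend $\tilde\pi$ to a representation of $\tilde G\rtimes\langle\sigma\rangle$. Its character is given by a locally integrable function $\Theta_{\tilde\pi}$, which is conjugation-invariant and locally constant on the regular semisimple set \cite{Clozel}. We set it equal to $0$ outside this set. The same facts and convention apply to irreducible representations of $G_t$ \cite{HC}. The following statement gives the existence and the defining property of base change.

\begin{thm}[\cite{Moeglin,Mok,MR,KMSW}]\label{character identity}
Suppose that $\sgn(\tilde\pi)=(-1)^{n-1}$. Each group $G_t$ has exactly one irreducible representation $\pi_t$ whose base change is $\tilde\pi$. There is a constant $C\neq0$, independent of $t$, such that
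\begin{equation}\label{identity}
\Theta_{\tilde\pi}(g\sigma)=C\,e^K(G_t)\,\Theta_{\pi_t}\big((g\sigma)^2\big)
\end{equation}
for all $g\in\tilde G$ such that $(g\sigma)^2$ is a regular semisimple element of $G_t$.
\end{thm}

For the quasi-split group, this is \cite[Th.~2.5.1 and 3.2.1]{Mok}; see also \cite{Moeglin}. The packet of an inner form is characterized by the requirement that its stable character be the transfer of the quasi-split one, multiplied by the Kottwitz sign; see \cite[\S1 and \S3.1]{MR} and \cite[Th.~1.6.1]{KMSW}. The packets are singletons because the parameter is irreducible. The transfer factor for standard base change is trivial, so the Weyl integration formula turns these identities of distributions into \eqref{identity}; compare \cite{Oi2}. The references use a pinned involution in place of $\sigma$. That involution is $\sigma_t$ for some $t=\bar t$, so it gives the same group $\tilde G\rtimes\langle\sigma\rangle$ and the same norm map, namely squaring. The constant $C$ accounts for the choice of the extension of $\tilde\pi$, and we will not need its value.

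\section{Strongly ramified representations}

From now on $E/\Eo$ is ramified.

\subsection{The cuspidal types}\label{sec types}

The field $E$ has a skew uniformizer $\varpi_E$. Non-zero self-adjoint elements of $E$ have even valuation, and non-zero skew elements have odd valuation. The involution is trivial on $\mathbf k_E$, so $\bmu_E\subset\Eo$ and $F/\Fo$ is ramified. Let $\varpi_F$ be a skew uniformizer of $F$. Since $\varpi_F$ and the $c_j$ are skew, the integers $e(E/F)$ and $r_j$ are odd. In view of \eqref{groups}, we obtain
\[
n\equiv f(E/F)\pmod 2\qquad\text{and}\qquad \tilde J^1=\tilde H^1 .
\]
In particular $\bJ/\tilde H^1=E^\times/U_E^1$. The $\sigma$-fixed elements of this quotient are $\pm1$, so $J=\{\pm1\}\times H^1$.

Fix a generator $\zeta$ of $\bmu_E$. For a ramified quadratic extension, a unit is a norm if and only if it is a square in the residue field. Now $\det\zeta=N_{E/F}(\zeta)$ is the $e(E/F)$-th power of a generator of $\bmu_F$, and so is not a square. Hence
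\begin{equation}\label{zeta}
\delta_{E/\Eo}(\zeta)=-1\qquad\text{and}\qquad\delta_{F/\Fo}(\det\zeta)=-1 .
\end{equation}

Consider the group
\[
S=\{t\in E^\times:\bar t=\pm t\}.
\]
It contains $\bmu_E$ and $\varpi_E$, so $\bJ=S\tilde H^1$. On the pro-$p$ group $S\cap\tilde H^1=U^1_{\Eo}$ the involution $\sigma$ is inversion, so the self-dual character $\tilde\theta$ is trivial there. Hence $\tilde\theta$ extends uniquely to a character $\bkappa_0$ of $\bJ$ which is trivial on $S$. This character is self-dual and of $p$-power order. It is the $p$-primary extension of \cite{BT}, which is normalized to be trivial on $\bmu_E$, $\varpi_F$ and $\varpi_E^2$. Similarly, the $p$-primary extension $\kappa_0$ of $\theta$ to $J$ is the one that is trivial on $-1$.

Let $\rho$ be a character of $\{\pm1\}=J/H^1$. Let $\brho$ be a self-dual level zero character of $E^\times$, that is, a character trivial on $U_E^1$ and on all norms $x\bar x$. We view it as a character of $\bJ$, and note that $\brho(\zeta)=\pm1$. The representations in Theorem~\ref{main} are
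\[
\pi(\theta,\rho)=\cInd_J^G(\rho\kappa_0),\qquad
\tilde\pi(\tilde\theta,\brho)=\cInd_{\bJ}^{\tilde G}\blambda,\quad\text{where }\blambda=\brho\bkappa_0 .
\]
We realize $\tilde\pi=\tilde\pi(\tilde\theta,\brho)$ by right translation on functions $\phi$ such that $\phi(jg)=\blambda(j)\phi(g)$ for $j\in\bJ$. As $\blambda$ is self-dual, the rule $\tilde\pi(\sigma)\phi=\phi\circ\sigma$ extends $\tilde\pi$ to $\tilde G\rtimes\langle\sigma\rangle$. We always use this extension.

\subsection{Multiplicity results}

In this subsection we assume that $\tilde\pi=\tilde\pi(\tilde\theta,\brho)$ has parity $(-1)^{n-1}$. Theorem~\ref{character identity} then provides the constant $C$ and, for each $t\in S$, a representation $\pi_t$ of $G_t$. Let $\omega_t$ be the central character of $\pi_t$, and put
\[
H_t^1=\tilde H^1\cap G_t,\qquad \theta_t=(\tilde\theta|_{H^1_t})^{1/2},\qquad m_t=\dim\Hom_{H_t^1}(\theta_t,\pi_t).
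\]
Thus $\theta_1=\theta$. The next formula is proved in Section~\ref{sec multiplicities}.

\begin{thm}\label{multiplicity formula}
For every $t\in S$,
\[
\brho(t)=C\,e^K(G_t)\,\omega_t(t/\bar t)\,m_t .
\]
\end{thm}

\begin{cor}\label{three values}
If $\tilde\pi(\tilde\theta,\brho)$ has parity $(-1)^{n-1}$, then
\begin{enumerate}[(i)]
\item $\pi_1$ contains $\theta$;
\item $\omega_1(-1)=\brho(\varpi_F)$;
\item $\brho(\zeta)=(-1)^{n-1}$.
\end{enumerate}
\end{cor}

\begin{proof}
For $t=1$ the formula reads $C\,e^K(G)\,m_1=1$. Hence $m_1>0$, which is (i).

For $t=\varpi_F$, the objects $G_t$, $\pi_t$ and $m_t$ are the same as for $t=1$, while $t/\bar t=-1$. This gives (ii).

For $t=\zeta$, we use \eqref{kottwitz} and \eqref{zeta} to get $\brho(\zeta)=(-1)^{n-1}m_\zeta/m_1$. Since $\brho(\zeta)=\pm1$ and $m_\zeta/m_1\geq0$, this gives (iii).
\end{proof}

\subsection{The base change theorem}

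\begin{thm}\label{intrinsic}
Let $\brho$ be a self-dual level zero character of $E^\times$ such that
\begin{equation}\label{two values}
\brho(\zeta)=(-1)^{n-1}\qquad\text{and}\qquad\brho(\varpi_F)=\rho(-1).
\end{equation}
Then $\pi(\theta,\rho)$ is the unique irreducible representation of $G$ with base change $\tilde\pi=\tilde\pi(\tilde\theta,\brho)$.
\end{thm}

\begin{proof}
We first show that $\tilde\pi$ has parity $(-1)^{n-1}$. Suppose not, and let $\chi$ be a level zero character of $F^\times$ extending $\delta_{F/\Fo}$. Since $\det\tilde H^1\subset U_F^1$, we have
\[
\tilde\pi\otimes\chi\circ\det\cong\tilde\pi(\tilde\theta,\brho'),\qquad \brho'=\brho\cdot(\chi\circ N_{E/F}),
\]
and $\brho'$ is self-dual of level zero. This representation has parity $(-1)^{n-1}$ by \eqref{twist}, whereas $\brho'(\zeta)=-(-1)^{n-1}$ by \eqref{zeta}. This contradicts Corollary~\ref{three values}(iii).

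So $\tilde\pi$ is the base change of a unique irreducible representation $\pi_1$ of $G$. By Corollary~\ref{three values}(i) and (ii), $\pi_1$ contains the character $\rho\kappa_0$ of $J=\{\pm1\}\times H^1$. Frobenius reciprocity gives a non-zero map $\pi(\theta,\rho)\to\pi_1$. It is an isomorphism because both sides are irreducible.
\end{proof}

By \eqref{zeta}, the hypotheses on the level zero character $\brho$ in this theorem are the same as \eqref{new conditions}. It remains to compare them with \eqref{BT conditions}, and for this we recall the definition of the sign. For a skew element $t\in E^\times$ and $0\le j\le d$, put
\[
s_j=s_j(t)=\frac{r_j-v_E(t)}2\in\mathbb Z,\qquad
\fW_{t,j}=\tP_{j+1}^{s_j}\big/\big(\tP_j^{s_j}+\tP_{j+1}^{s_j+1}\big),\qquad
\fW_t=\bigoplus_{j=0}^d\fW_{t,j},
\]
and define
\begin{equation}\label{gauss sum}
\epsilon(t)=(\#\fW_t)^{-1/2}\sum_{(X_j)\in\fW_t}\ \prod_{j=0}^d\psi\circ\tr\big(t\,[c_j,X_j]\,{}^\alpha X_j\big),
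\qquad \epsilon_z^P(\varpi_E,\mathbf s)=\epsilon(\varpi_E).
\end{equation}
For $t=\varpi_E$ this is the definition in \cite[\S4.2.6]{BT}, where $\fW_{\varpi_E}$ is called $\fW_z$. Both this sum and $\brho(\varpi_E)$ depend only on the class of $\varpi_E$ modulo $U_E^1$. Every such class of uniformizers contains a skew element, so nothing is lost by taking $\varpi_E$ skew. The following evaluation is proved in Section~\ref{sec sign}.

\begin{prop}\label{sign}
For every skew $t\in E^\times$ we have $\epsilon(t)=\delta_{E/\Eo}(t/\varpi_F)^{n-1}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $n\equiv f(E/F)\pmod 2$, the first condition in \eqref{BT conditions} says that $\brho(\zeta)=(-1)^{n-1}$. As $\brho$ is trivial on norms, it then agrees with $\delta_{E/\Eo}^{n-1}$ on $\Eo^\times$. By Proposition~\ref{sign},
\[
\brho(\varpi_E)=\brho(\varpi_F)\,\delta_{E/\Eo}(\varpi_E/\varpi_F)^{n-1}=\brho(\varpi_F)\,\epsilon_z^P(\varpi_E,\mathbf s).
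\]
The second condition in \eqref{BT conditions} therefore says that $\brho(\varpi_F)=\rho(-1)$, and Theorem~\ref{intrinsic} applies.
\end{proof}

\begin{rmk}
For each $\rho$, the level zero character defined by \eqref{BT conditions} is indeed self-dual. Modulo $U_E^1$, the norms are generated by $\zeta^2$ and $-\varpi_E^2$, so it suffices to check that $\brho(-1)=1$. This holds because $-1$ is a square in $\mathbf k_E$ when $f(E/F)$ is even.
\end{rmk}

\begin{rmk}
In the proof of Theorem~\ref{intrinsic}, the tameness of $E/F$ serves only to show that $\tilde J^1=\tilde H^1$. That theorem thus holds for every strongly ramified stratum with this property. On the other hand, the computation of Hecke algebras in \cite{BT} is valid in positive characteristic too, and our argument says nothing about that case.
\end{rmk}

\section{The two computations}

We now prove Theorem~\ref{multiplicity formula} and Proposition~\ref{sign}. The two proofs are independent of each other.

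\subsection{Computation of $m_t$}\label{sec multiplicities}

\begin{lem}\label{averaging}
Let $K$ be a second countable pro-$p$ group, with $p$ odd, and let $\tau$ be a continuous automorphism of $K$ with $\tau^2=1$. Let $\Phi$ be an integrable Borel function on $K$ such that $\Phi(xg\tau(x)^{-1})=\Phi(g)$ for all $x,g\in K$. Then $\Phi$ is integrable on the fixed group $K^\tau$, and
\[
\int_K\Phi(g)\,dg=\int_{K^\tau}\Phi(u)\,du .
\]
\end{lem}

\begin{proof}
It is enough to show that the map
\[
K\times K^\tau\to K,\qquad (x,u)\mapsto xu\tau(x)^{-1},
\]
carries Haar measure to Haar measure.

Suppose first that $K$ is finite, and fix $g\in K$. In the group $K\rtimes\{1,\tau\}$, of order $2\#K$, there is a unique decomposition $g\tau=vw=wv$ with $v\in K$ and $w$ of order $2$. The equation $xu\tau(x)^{-1}=g$ can be written $(xux^{-1})(x\tau x^{-1})=g\tau$. By uniqueness, it is equivalent to
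\[
x\tau x^{-1}=w\qquad\text{and}\qquad u=x^{-1}vx .
\]
By Sylow's theorem the first equation has a solution $x\in K$, and hence exactly $\#K^\tau$ solutions. For each of them, $x^{-1}vx$ commutes with $\tau$. So all fibres of the map have $\#K^\tau$ elements, as required.

In general, we apply this to the quotients $K/N$, where $N$ runs over the $\tau$-stable open normal subgroups. We only have to check that $K^\tau\to(K/N)^\tau$ is surjective. If $kN$ is fixed, then $k\tau(k)^{-1}$ lies in $N$ and is inverted by $\tau$. The same is true of its unique square root $z$. Then $\tau(z^{-1}k)=z\,\tau(k)=z^{-1}k$, so $z^{-1}k$ is a fixed element of $kN$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{multiplicity formula}]
Let $\phi$ be a vector of $\tilde\pi$ on which $\tilde H^1$ acts by $\tilde\theta$. Every $g$ with $\phi(g)\ne0$ intertwines $\tilde\theta$, and so lies in $\bJ$ by (S1). Hence $\phi$ is a multiple of the function $\phi_0$ which equals $\blambda$ on $\bJ$ and vanishes elsewhere. The operator
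\[
\Pi=\int_{\tilde H^1}\tilde\theta(g)^{-1}\,\tilde\pi(g)\,dg
\]
is therefore a projector onto the line $\mathbb C\phi_0$. We have $\tilde\pi(\sigma)\phi_0=\phi_0$ and $\tilde\pi(t)\phi_0=\blambda(t)\phi_0=\brho(t)\phi_0$. Taking the trace of $\Pi\circ\tilde\pi(t\sigma)$, we get
\[
\brho(t)=\int_{\tilde H^1}\tilde\theta(g)^{-1}\,\Theta_{\tilde\pi}(gt\sigma)\,dg .
\]

The involution $\sigma_t$ preserves $\tilde H^1$ and $\tilde\theta$, and $xg\sigma_t(x)^{-1}\cdot t\sigma=x(gt\sigma)x^{-1}$. So the integrand satisfies the hypothesis of Lemma~\ref{averaging} with $\tau=\sigma_t$, and
\[
\brho(t)=\int_{H_t^1}\tilde\theta(u)^{-1}\,\Theta_{\tilde\pi}(ut\sigma)\,du .
\]

An element $u\in H^1_t$ commutes with $t\sigma$, so $(ut\sigma)^2=(t/\bar t)\,u^2$. This element lies in $G_t$, and it is regular semisimple for almost all $u$. Moreover $\tilde\theta(u)=\theta_t(u^2)$. The identity \eqref{identity} now gives
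\[
\brho(t)=C\,e^K(G_t)\,\omega_t(t/\bar t)\int_{H_t^1}\theta_t(u^2)^{-1}\,\Theta_{\pi_t}(u^2)\,du .
\]
Squaring preserves the measure of $H_t^1$, so the last integral equals $\int_{H_t^1}\theta_t(u)^{-1}\Theta_{\pi_t}(u)\,du=m_t$.
\end{proof}

\subsection{Computation of $\epsilon(t)$}\label{sec sign}

\subsubsection{The quadratic space}

Let $t\in E^\times$ be skew. Left multiplication makes $\fW_{t,j}$ a $\mathbf k_E$-vector space. Its dimension is $\dim_E\tilde B_{j+1}-\dim_E\tilde B_j$, so that
\begin{equation}\label{dimension}
\dim_{\mathbf k_E}\fW_t=\dim_E\tilde A-\dim_EE=n-1 .
\end{equation}
For $X,Y\in\tP_{j+1}^{s_j}$, the element $t[c_j,X]\,{}^\alpha Y$ lies in $\tA$, and we put
\[
D_{t,j}(X,Y)=\tr\big(t[c_j,X]\,{}^\alpha Y\big)\bmod\mathfrak p_F .
\]
The next lemma shows that \eqref{gauss sum} is a non-degenerate Gauss sum. For $t=\varpi_E$, the non-degeneracy is also derived from \eqref{critical} in \cite[\S4.2.5]{BT}.

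\begin{lem}\label{form}
$D_{t,j}$ induces a non-degenerate symmetric $\mathbf k_F$-bilinear form on $\fW_{t,j}$.
\end{lem}

\begin{proof}
Write $c=c_j$ and $s=s_j$. Since $F/\Fo$ is ramified, $\tr\,\bar Z\equiv\tr\,Z \pmod{\mathfrak p_F}$ for $Z\in\tA$. As $t$ and $c$ are skew,
\[
\tr\big(t[c,X]\bar Y\big)\equiv-\tr\big(tY[c,\bar X]\big)=\tr\big(t[c,Y]\bar X\big),
\]
where the last equality holds because $\tr\,[c,tY\bar X]=0$. So $D_{t,j}$ is symmetric. It vanishes when $X\in\tP_j^s+\tP_{j+1}^{s+1}$, and therefore descends to $\fW_{t,j}$.

Since $E_{j+1}/F$ is tame, an element $Z\in\tilde B_{j+1}$ satisfies $\tr(Z\tP_{j+1}^s)\subset\mathfrak p_F$ only if $Z\in\tP_{j+1}^{1-s}$. Hence, if $X$ is in the radical of $D_{t,j}$, then
\[
[\gamma_j,X]=[c,X]\in t^{-1}\tP^{1-s}=\tP^{s+1-r_j}.
\]
Applying \eqref{critical} to $\varpi_E^{-s}X$, we find that $X\in\tP_j^s+\tP^{s+1}$. As $X\in\tilde B_{j+1}$ and $\tilde B_j\subset\tilde B_{j+1}$, the class of $X$ in $\fW_{t,j}$ is zero.
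\end{proof}

Let $D_t$ be the orthogonal sum of the $D_{t,j}$, so that $\epsilon(t)=(\#\fW_t)^{-1/2}\sum_X\psi(D_t(X,X))$. Diagonalizing $D_t$ gives the usual formula
\begin{equation}\label{discriminant}
\epsilon(t)=\left(\frac{\det D_t}{\bmu_F}\right)\mathfrak g^{\dim_{\mathbf k_F}\fW_t},
\qquad \mathfrak g=(\#\mathbf k_F)^{-1/2}\sum_{x\in\mathbf k_F}\psi(x^2).
\end{equation}

\subsubsection{Reduction to a hyperbolic form}

\begin{proof}[Proof of Proposition~\ref{sign}]
By \eqref{zeta}, every skew element of $E^\times$ has the form $x\bar x\,\varpi_F$ or $\zeta\,x\bar x\,\varpi_F$, with $x\in E^\times$. It is therefore enough to prove that
\[
\epsilon(\varpi_F)=1,\qquad \epsilon(x\bar x\,t)=\epsilon(t),\qquad \epsilon(\zeta t)=(-1)^{n-1}\epsilon(t).
\]

First let $t=\varpi_F$. The map $\alpha$ induces a $\mathbf k_F$-linear involution of $\fW_{t,j}$. Since $p$ is odd, $\fW_{t,j}$ is the sum of the two eigenspaces, and each eigenvector has a representative $X$ with ${}^\alpha X=\pm X$. As $\varpi_F$ is central,
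\[
\tr\big(\varpi_F[c_j,X]\,{}^\alpha X\big)=\pm\varpi_F\,\tr\big(c_jX^2-Xc_jX\big)=0 .
\]
Hence $\fW_t=\fW^+\oplus\fW^-$ is a sum of two totally isotropic subspaces, which are in perfect duality by Lemma~\ref{form}. It follows that
\[
\sum_{X\in\fW_t}\psi(D_t(X,X))=\sum_{X^+\in\fW^+}\ \sum_{X^-\in\fW^-}\psi\big(2D_t(X^+,X^-)\big)=\#\fW^-=(\#\fW_t)^{1/2},
\]
that is, $\epsilon(\varpi_F)=1$.

Next let $t$ be any skew element of $E^\times$, and let $x\in E^\times$. Since $s_j(x\bar xt)+v_E(x)=s_j(t)$, the map $X\mapsto xX$ is a bijection $\fW_{x\bar xt,j}\to\fW_{t,j}$. It is an isometry, because
\[
\tr\big(t[c_j,xX]\,{}^\alpha(xX)\big)=\tr\big(tx[c_j,X]\,{}^\alpha X\,\bar x\big)=\tr\big(x\bar xt\,[c_j,X]\,{}^\alpha X\big).
\]
Thus $\epsilon(x\bar xt)=\epsilon(t)$.

Finally, $\fW_{\zeta t}=\fW_t$ and $D_{\zeta t}(X,Y)=D_t(\zeta X,Y)$. By \eqref{dimension},
\[
\det D_{\zeta t}=N_{\mathbf k_E/\mathbf k_F}(\zeta)^{n-1}\det D_t .
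\]
The element $N_{\mathbf k_E/\mathbf k_F}(\zeta)$ generates $\mathbf k_F^\times$, so \eqref{discriminant} gives $\epsilon(\zeta t)=(-1)^{n-1}\epsilon(t)$.
\end{proof}

\end{document}
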